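\documentclass[12pt,a4paper]{article}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\hat t}

\title{\large\bfseries EINSTEIN'S EQUATION FOR CAUSAL SETS}
\author{Claude}
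\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We formulate the vacuum Einstein equation, with cosmological constant, as a condition on a finite partially ordered set, and we identify its continuum limit. The condition asks that small neighbourhoods agree with Minkowski space to second order, and that the Ollivier--Ricci curvature of Barton, Borza and R\"ohrig be asymptotically constant. No ambient manifold is given. We prove that, as the scales tend to zero, solutions of bounded size subconverge to a spatially compact globally hyperbolic spacetime whose metric is of class $W^{2,p}$ for all finite $p$, has bounded curvature, and satisfies $\Ric=\lambda g$. Conversely, dense sprinklings of any smooth compact Einstein slab are solutions. The second-order tolerance is sharp: in dimension four, relaxing it by any divergent factor admits limits that are not vacuum.
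\end{abstract}

\noindent\textbf{\textit{MSC (2020)---}} 53C50, 83C27, 83C05, 49Q22, 06A07

{\small\tableofcontents}

\section{Introduction}

Causal set theory, proposed by Bombelli, Lee, Meyer and Sorkin \cite{BLMS}, describes the universe by a locally finite partial order. The order plays the part of causality, and the number of elements that of volume. In the continuum these two data determine the metric \cite{HKM,Mal}, and the theory asks how much of general relativity can be rebuilt from their discrete versions; see \cite{Sur} for a survey.

A good deal is known about causal sets sampled from a given spacetime. Longest chains measure proper time \cite{BG,BB}, and counts of small intervals give the scalar curvature in the mean \cite{BD}. Braun \cite{Bra} proved that the laws of the samples determine the spacetime. Madsen showed that two well-conditioned embeddings of one causal set differ by an approximate isometry \cite{Mad1}, and recovered the Riemann tensor from a dense sample of a fixed smooth spacetime \cite{Mad2}. In each of these results the spacetime is part of the hypothesis.

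A field equation has to work in the other direction. It is a condition on an abstract order, and the spacetime should come out of it. This is a strong demand, since almost all finite orders have three layers \cite{KR} and resemble no spacetime. Some layered orders are known to be suppressed in the path sum \cite{LC}, and Glaser and Surya \cite{GS} have proposed local tests for manifoldlike behaviour. To our knowledge, however, no order-theoretic condition has been proved to yield solutions of Einstein's equation in the continuum limit.

With such an equation in view, Barton, Borza and R\"ohrig \cite{BBR} adapted Ollivier's curvature \cite{Oll} to causal sets. Their curvature $\kappa_r(\gamma)$ compares two intervals of height $r$ along a longest chain $\gamma$ by optimal transport. They showed that its continuum version, for diamonds of half-height $\eps$ in a smooth $n$-dimensional spacetime, is to leading order
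\begin{equation}\label{eq:cn}
c_n\,\eps^2\,\Ric(v,v),\qquad c_n:=\frac{n}{2(n+1)(n+2)},
\end{equation}
and they tested the discrete version numerically. Braun and Li \cite{BL} found a related continuum expansion independently. For random geometric graphs on a fixed Riemannian manifold, convergence of Ollivier's curvature was proved in \cite{HLTK}. A formulation of Einstein's equation on smooth spacetimes by optimal transport is given in \cite{MS}.

The present paper shows that this curvature does lead to a field equation. We impose two local conditions on a finite order. The first is an \emph{equivalence principle} at a single small scale $\ell$: around each element, chain lengths and numbers agree with those of Minkowski space up to a relative error $K\ell^2$, and the order makes no jumps in time. Nothing is assumed about how these comparisons at different elements fit together. The second is the equation
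\begin{equation}\label{eq:intro}
\kappa_r(\gamma)=-\lambda\,c_n\,\eps^2+o(\eps^2)
\end{equation}
at a single scale $\eps$ with $\ell\ll\eps\ll1$. Our main result, Theorem~\ref{thm:main}, says that, subject to a bound on their size, \emph{causal sets satisfying these conditions subconverge, as $\eps\to0$, to a globally hyperbolic spacetime with bounded curvature and}
\[
\Ric=\lambda g .
\]
The manifold, its topology and its metric are all produced by the order. Theorem~\ref{thm:converse} is the converse: every smooth compact Einstein slab arises in this way.

The equivalence principle cannot be dropped, and the power $\ell^2$ in it is exact. If $K$ is allowed to grow, however slowly, then high-frequency gravitational waves produce limits that contain matter (Proposition~\ref{prop:sharp}). The main theorem also gives an action on \emph{all} partial orders of a given size whose low-temperature Gibbs measure concentrates near Einstein spacetimes (Corollary~\ref{cor:gibbs}). The definitions and these consequences are in Section~\ref{sec:equation}.

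The proof has two parts. In Section~\ref{sec:reconstruction} we build, from the equivalence principle alone, a smooth spacetime of bounded curvature that approximates the causal set. This is a Lorentzian counterpart of the reconstruction theorem of Fefferman, Ivanov, Kurylev, Lassas and Narayanan \cite{FIKLN}. We borrow from that work the idea of gluing charts inside a large Euclidean space, and from \cite{FMN} the description of the glued manifold as a zero set. Comparing two charts through timelike anchor points is a device also used in \cite{Mad1}, and the passage to an auxiliary Riemannian metric is standard in Lorentzian compactness theory \cite{And2,CL}.

The curvature of the reconstructed spacetimes may oscillate on scales below $\eps$, so a smooth expansion such as \eqref{eq:cn} does not apply to them. In Section~\ref{sec:curvature} we prove instead that $\kappa_r$ is a fixed \emph{linear} functional of the metric, up to an error controlled by the $C^1$ norm alone. This is what allows \eqref{eq:intro} to survive a weak limit.

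The result has limits that should be stated. The dimension is an input. The convergence is along subsequences and comes without a rate, and we do not treat the Cauchy problem. The Gibbs measure has real weights and is not the oscillatory path sum of the Benincasa--Dowker action.

\section{Preliminaries}

\subsection{Lorentzian geometry}

Fix $n\ge2$. On $\R^n$, with points $w=(w^0,\vec w)$, let $\eta=\mathrm{diag}(-1,1,\dots,1)$ and $e=(1,0,\dots,0)$. We write $|\cdot|$ for the Euclidean norm and $B(\varrho)$ for the ball of radius $\varrho$ about the origin. Time separations take the value $-\infty$ on pairs that are not causally ordered. Thus $\tau_0(w):=\sqrt{-\eta(w,w)}$ if $w^0\ge|\vec w|$, and $\tau_0(w):=-\infty$ otherwise. We often use that $\tau_0(w+w')\ge\tau_0(w)+\tau_0(w')$.

A \emph{slab} over a bounded interval $J\subset\R$ is an $n$-manifold $M$ with a $C^1$ Lorentzian metric $g$ and a proper surjective $C^2$ function $\T:M\to J$ whose gradient is timelike. Time is oriented so that $\T$ increases, and $\tau_g$ is the time separation. Set
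\[
b^2:=-g^{-1}(\dd\T,\dd\T),\qquad Z:=-b^{-2}\,\mathrm{grad}_g\T,\qquad h:=g+2b^{-2}\dd\T^2 .
\]
The flow $\Psi_s$ of $Z$ raises $\T$ by $s$. It identifies $M$ with $J\times\Sigma$ for a closed manifold $\Sigma$, and the level sets of $\T$ are Cauchy hypersurfaces. The metric $h$ is Riemannian and $\vol_h=\vol_g$. Norms, the distance $d$ and the connection $\nabla$ refer to $h$. A smooth slab is \emph{$C$-bounded} if
\[
b,\quad b^{-1},\quad |\Rm_h|,\quad |\nabla g|,\quad |\nabla^2g|,\quad |\nabla^2\T|,\quad |\nabla^3\T|
\]
are all at most $C$. The curvature of $g$ is then bounded as well.

Small errors in the metric and in the endpoints can be absorbed by a shift in time.

\begin{lemma}\label{lem:shift}
Suppose that $b$, $b^{-1}$, $\nabla g$ and $\nabla Z$ are bounded. There is $C$ such that the following holds for small $a>0$, away from an $O(a)$-neighbourhood of the ends of the slab. If $g',g''$ are continuous metrics within $a$ of $g$, and $d(x,x'),d(y,y')\le a$, then
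\[
\tau_{g'}(x',y')\le\tau_{g''}(x,\Psi_{Ca}y)\qquad\text{and}\qquad \tau_{g'}(x',y')\le\tau_{g''}(\Psi_{-Ca}x,y).
\]
\end{lemma}

\begin{proof}
If $C_1$ is large, then $d(z,z')\le a$ implies that $z$ precedes $\Psi_{C_1a}z'$ for $g''$: apply $\Psi_{C_1as}$ to the point with parameter $s\in[0,1]$ on a short path from $z$ to $z'$.

Let $\gamma$ be a $g'$-causal curve from $x'$ to $y'$, parametrised by $\T$. Then $|\dot\gamma|\le C$ and $g'(\dot\gamma,Z)\le-c$. For $\tilde\gamma(s):=\Psi_{f(s)}\gamma(s)$ with $f\ge 0$ and $0\le\dot f\le1$, we have
\[
g''(\dot{\tilde\gamma},\dot{\tilde\gamma})\le g'(\dot\gamma,\dot\gamma)-2c\dot f+C(a+f).
\]
Let $f$ start at $C_1a$ and solve $\dot f=C_2(a+f)$ with $C_2$ large. Then $f=O(a)$, and $\tilde\gamma$ is $g''$-causal and at least as long as $\gamma$. It starts in the future of $x$ and ends in the past of $\Psi_{Ca}y$. The second inequality follows by reversing time.
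\end{proof}

We also need the Cheeger--Gromov compactness theorem in harmonic coordinates; see \cite{Pet,And1} and \cite[Chapter~11]{Petersen}.

\begin{theorem}\label{thm:CG}
Let $(X_j,h_j)$ be closed connected Riemannian $n$-manifolds with $|\Rm|\le C$, diameter at most $C$ and volume at least $1/C$. Along a subsequence there are a closed manifold $(X,h)$, diffeomorphisms $F_j:X_j\to X$, and finite harmonic atlases of the $X_j$ on fixed Euclidean balls which, transported by $F_j$, converge in $C^1$ to an atlas of $X$. In these charts the coefficients of $h_j$ are bounded in $W^{2,p}$ for every $p<\infty$, and converge in $C^1$ to those of $h$.
\end{theorem}

\subsection{Causal set theory}

A causal set will be a finite partially ordered set $(\cC,\le)$, with $N$ elements and intervals $J(p,q):=\{z:p\le z\le q\}$. The unit of length is chosen so that the total volume is one, and each element has volume $1/N$. The corresponding length of a link is fixed by the following theorem.

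\begin{theorem}[\cite{BB,BG}]\label{thm:BB}
There is $m_n\in(0,\infty)$ with the following property. For a Poisson process of density $\rho$ in a diamond of $(\R^n,\eta)$ of proper height $T>0$, the size of a longest chain divided by $\rho^{1/n}T$ tends to $m_n$ in probability as $\rho\to\infty$.
\end{theorem}

Accordingly we put $\theta:=m_n^{-1}N^{-1/n}$ and
\[
\tau(p,q):=\theta\max\{m: p=x_0<x_1<\dots<x_m=q\},
\]
with $\tau(p,q):=-\infty$ unless $p\le q$. A chain attaining the maximum is a \emph{geodesic}. A \emph{clock} is a map $t:\cC\to[0,1]$ such that $p<q$ implies $t(p)<t(q)$. It plays the part of a choice of gauge. An \emph{$N$-point sprinkling} of a slab of volume one consists of $N$ independent points of law $\vol_g$, with the causal order and the clock $\T$.

\begin{definition}\label{def:faithful}
Let $\iota$ map the elements of $\cC$ with clock in $[s_0,s_1]$ into a slab. We say that $\iota$ is \emph{$a$-faithful on $[s_0,s_1]$} if, for all such elements $p,q$:
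\begin{enumerate}[label=(F\arabic*),noitemsep]
\item $|\T(\iota p)-t(p)|\le a$;
\item $\tau_g(\iota p,\Psi_{-a}\iota q)\le\tau(p,q)\le\tau_g(\iota p,\Psi_a\iota q)$;
\item there are functions $\psi_p\ge0$, supported within $a$ of $\iota p$, with $\int\psi_p\,\dd\vol_g=1/N$, such that $\sum_p\psi_p\le1+a$ on $M$ and $\sum_p\psi_p\ge1-a$ on $\T^{-1}[s_0+a,s_1-a]$.
\end{enumerate}
A sequence $(\cC_j,t_j)$ \emph{converges} to a slab over $(0,1)$ if there are maps $\iota_j:\cC_j\to M$ such that the images of the uniform probability measures converge weakly to $\vol_g$ and, for each $s>0$, conditions (F1) and (F2) hold on $[s,1-s]$ with errors $a_j\to0$.
\end{definition}

Because of the value $-\infty$, condition (F2) controls the causal order as well as proper time.

\subsection{Lorentzian optimal transport}

Let $\gamma=(x_0,\dots,x_{3r})$ be a geodesic, and let $\mu$ and $\mu'$ be the uniform probability measures on $J(x_0,x_r)$ and $J(x_{2r},x_{3r})$. Every element of the first interval precedes every element of the second. The Ollivier--Ricci curvature of \cite{BBR} is
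\[
\kappa_r(\gamma):=\frac{\ell_1(\mu,\mu')}{\tau(x_0,x_{2r})}-1,\qquad \ell_1(\mu,\mu'):=\max_\pi\sum_{p,q}\tau(p,q)\,\pi(p,q),
\]
where $\pi$ ranges over all couplings of $\mu$ and $\mu'$.

To construct good couplings we use an estimate for the Euclidean quadratic transport distance $W_2$. It is important that the exponent exceeds one.

\begin{lemma}\label{lem:W2}
Let $m$ be the uniform probability measure on a convex body $D\subset\R^n$, let $\nu$ be any probability measure on $D$, and let $0<\beta<1$. Then
\[
W_2^2\big(m,(1-\beta)m+\beta\nu\big)\le(\mathrm{diam}\,D)^2\beta^{1+1/n}.
\]
\end{lemma}

\begin{proof}
By convexity of $W_2^2$ we may take $\nu=\delta_z$. Write a point with law $m$ as $z+\varrho(y-z)$, with $y\in\partial D$. Then $\varrho^n$ is uniform on $[0,1]$ and independent of $y$. Replace $\varrho$ by $\varrho':=((\varrho^n-\beta)_+/(1-\beta))^{1/n}$. The new point has law $(1-\beta)m+\beta\delta_z$. Moreover $0\le\varrho-\varrho'\le\beta^{1/n}$, and $\mathbb E(\varrho-\varrho')=\beta\,\mathbb E\varrho\le\beta$.
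\end{proof}

\section{Einstein's equation for causal sets}\label{sec:equation}

\subsection{Definitions and main results}

Let $(\cC,t)$ be a causal set with a clock. The \emph{neighbourhood of $x$ at scale $\ell$} consists of the elements that share a recent ancestor with $x$:
\[
U_x:=\{p:\text{ there is } z\le x,\ z\le p \text{ with } t(x)-t(z)\le\ell \text{ and } t(p)-t(z)\le\ell\}.
\]

\begin{definition}[Equivalence principle]\label{def:EP}
Let $K\ge1$ and $\ell^3\ge\theta$. We say that $\mathrm{EP}(K,\ell)$ holds at $x$ if there is a map $\varphi_x:U_x\to B(K\ell)$ with $\varphi_x(x)=0$ such that the following hold.
\begin{enumerate}[label=(E\arabic*)]
\item \emph{Order.} For $p,q\in U_x$ and $w=\varphi_x(q)-\varphi_x(p)$,
\[
\tau_0(w-K\ell^3e)\le\tau(p,q)\le\tau_0(w+K\ell^3e).
\]
\item \emph{Number.} The preimage of each coordinate cube of side $\ell^3$ in $B(\ell/K)$ has between $(1-K\ell^2)N\ell^{3n}$ and $(1+K\ell^2)N\ell^{3n}$ elements.
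\item \emph{Regular clock.} We have $|t-P_x\circ\varphi_x|\le K\ell^3$ on $U_x$, where $P_x(w)=t(x)+b_xw^0+Q_x(w)$, $K^{-1}\le b_x\le K$, and $Q_x$ is a quadratic form with coefficients bounded by $K$.
\item \emph{No jumps.} If $x\le q$ and $t(x)\le s\le\min\{t(q),t(x)+\ell\}$, then there are elements $x'\le x$ and $z\in J(x',q)$ with $t(x')\ge t(x)-K\ell^3$ and $|t(z)-s|\le K\ell^3$.
\end{enumerate}
\end{definition}

The only model here is flat space, and the maps $\varphi_x$ for different $x$ are unrelated.

Given $\eps>0$, set
\[
\ell:=\eps^5,\qquad r:=\lceil2\eps/\theta\rceil .
\]
The \emph{bulk} is the set of elements with clock in $[\sqrt\eps,1-\sqrt\eps]$. A geodesic $(x_0,\dots,x_{3r})$ in the bulk is \emph{admissible} if $t(x_{3r})-t(x_0)\le2K\tau(x_0,x_{3r})$. This excludes geodesics that are almost null.

\begin{definition}[Causal set Einstein equation]\label{def:solution}
Fix $\lambda\in\R$. We call $(\cC,t)$ a \emph{$(K,\eps)$-solution} if:
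\begin{enumerate}[label=(S\arabic*)]
\item $\mathrm{EP}(K,\ell)$ holds at every element of the bulk;
\item every admissible geodesic $\gamma$ satisfies
\[
\Big|\frac{\kappa_r(\gamma)}{c_n\eps^2}+\lambda\Big|\le\eps^{1/n};
\]
\item at most $K\sqrt\eps\,N$ elements have clock outside $[2\sqrt\eps,1-2\sqrt\eps]$, and the comparability graph of the elements with clock in $[\frac13,\frac23]$ has diameter at most $K$.
\end{enumerate}
\end{definition}

Condition (S3) bounds the size of the universe. It keeps the volume from escaping to the ends of the time interval or to spatial infinity, and it is the only condition that is not local.

The next two theorems are proved in Section~\ref{sec:curvature}.

\begin{theorem}[Continuum limit]\label{thm:main}
Fix $n\ge2$, $K\ge1$ and $\lambda\in\R$, and let $(\cC_j,t_j)$ be $(K,\eps_j)$-solutions with $\eps_j\to0$. Then a subsequence converges to a connected slab $(M,g,\T)$ over $(0,1)$ of volume one. There is an atlas in which $g\in W^{2,p}_{\mathrm{loc}}$ for all $p<\infty$, and almost everywhere
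\[
|\Rm_g|\le C(n,K)\qquad\text{and}\qquad\Ric=\lambda g .
\]
\end{theorem}

\begin{theorem}[Sprinklings]\label{thm:converse}
Let $(M,g,\T)$ be a smooth connected slab over $[0,1]$ of volume one. There is $K_0$ such that, for each $K\ge K_0$ and all sufficiently small $\eps$, an $N$-point sprinkling has the following properties with probability tending to one as $N\to\infty$. It satisfies \emph{(S1)} and \emph{(S3)}, the inclusion into $M$ is $O(\eps^5)$-faithful on $[\sqrt\eps,1-\sqrt\eps]$, and every admissible geodesic satisfies
\[
\frac{\kappa_r(\gamma)}{c_n\eps^2}=\Ric(v,v)+O(\eps^{2/n}).
\]
Here $v$ is the unit tangent at the midpoint of the geodesic of $M$ joining the ends of $\gamma$. In particular, if $\Ric=\lambda g$, then the sprinkling is a $(K,\eps)$-solution.
\end{theorem}

\subsection{Examples and consequences}

We first show that the curvature equation does not suffice on its own.

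\begin{example}[Lattices]
Give $\mathbb Z^n$ the product order. The number of links from $p$ to $q\ge p$ is the difference of the coordinate sums, and intervals are centrally symmetric boxes. Hence every coupling has cost $\tau(x_0,x_{2r})$, and $\kappa_r\equiv0$; this is a case of the formula for graded causal sets in \cite{BBR}. For $n\ge3$ the light cones of the continuum limit are simplicial, so the limit is not Lorentzian.
\end{example}

Even when the limit is a smooth spacetime, the rate in the equivalence principle matters. The obstruction is the backreaction of high-frequency waves \cite{Bur}.

\begin{proposition}[Sharpness]\label{prop:sharp}
Let $n=4$ and $\lambda=0$, and let $f(\eps)\to\infty$ as $\eps\to0$. There are $(K_j,\eps_j)$-solutions, with $\eps_j\to0$ and $K_j\le f(\eps_j)$, that converge to a smooth slab with $\Ric\not\equiv0$.
\end{proposition}

\begin{proof}
Green and Wald \cite[Section~III]{GW} give smooth vacuum Gowdy metrics $g_j$ on $[0,1]\times\mathbb T^3$ that converge uniformly to a smooth metric $g$ which is not vacuum. The first coordinate has timelike gradient for all of them. Rescale each metric by a constant so that its volume is one. Apply Theorem~\ref{thm:converse} to $g_j$. First choose $K_j$. Then choose $\eps_j\le1/j$ so small that $f(\eps_j)\ge K_j$ and the error of faithfulness is at most $1/j$. Finally choose a large sprinkling that is a solution. These sprinklings converge to $g$, by Lemma~\ref{lem:shift} and the uniform convergence of the volume forms.
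\end{proof}

The equation also defines an action. For a partial order $\cC$ and a clock $t$, count the bulk elements at which (S1) fails and the admissible geodesics for which (S2) fails, and add one if (S3) fails. Let $S_{K,\eps}(\cC)$ be the minimum of this number over all clocks. It is an order invariant.

\begin{corollary}[Sum over all orders]\label{cor:gibbs}
Suppose that some slab as in Theorem~\ref{thm:converse} has $\Ric=\lambda g$ and $K_0\le K$. Let $\eps_j\to0$, and let $N_j$ increase sufficiently fast. Draw $\cC_j$ from the set of all partial orders on $\{1,\dots,N_j\}$, with probability proportional to $\exp(-N_j^2S_{K,\eps_j}(\cC))$. Then almost surely, for suitable clocks, every subsequence of $(\cC_j)$ has a further subsequence that converges to an $n$-dimensional spacetime with $\Ric=\lambda g$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:converse}, for large $j$ some order has action zero. There are at most $3^{N^2/2}$ orders on $N$ points, so the probability of positive action is at most $3^{N_j^2/2}\exp(-N_j^2)$. This is summable. Apply the Borel--Cantelli lemma and Theorem~\ref{thm:main}.
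\end{proof}

\section{Reconstruction of a spacetime from the equivalence principle}\label{sec:reconstruction}

In this section $\mathrm{EP}(K,\ell)$ holds on the non-empty set $\cC^\circ$ of elements with clock in $[t_0,t_1]$, where $t_1-t_0\ge\frac12$. The constants $c,C$ and those in $O(\cdot)$ depend only on $n$ and $K$, and $\ell$ is small in terms of $n$ and $K$.

By (E2), the image of $\varphi_x$ is $O(\ell^3)$-dense in $B(\ell/K)$. If $p\le q$ lie in $U_x$ and $w=\varphi_x(q)-\varphi_x(p)$, then $w+K\ell^3e$ is causal by (E1), and $t(q)-t(p)=b_xw^0+O(\ell|w|+\ell^3)$ by (E3). Hence
\begin{equation}\label{eq:speed}
|\varphi_x(q)-\varphi_x(p)|\le C\big(t(q)-t(p)\big)+C\ell^3 .
\end{equation}

\subsection{Transition maps between neighbourhoods}

\begin{proposition}\label{prop:overlap}
There is $\sigma=c\ell$ with the following property. Let $x,y\in\cC^\circ$ with $y\in U_x$ and $|\varphi_x(y)|\le100\sigma$. Then there is a Poincar\'e transformation $A_{yx}$ such that every $p\in U_x$ with $|\varphi_x(p)|\le100\sigma$ lies in $U_y$ and satisfies
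\[
\varphi_y(p)=A_{yx}\varphi_x(p)+O(\ell^3).
\]
The linear part of $A_{yx}$ is within $O(\ell)$ of an orthogonal map fixing $e$. The derivatives of order $m\ge0$ of $P_y\circ A_{yx}-P_x$ are $O(\ell^{3-m})$ on $B(100\sigma)$.
\end{proposition}

\begin{proof}
Put $\varrho=\ell/(10K)$, and choose $z\in U_x$ with $\varphi_x(z)=-4\varrho e+O(\ell^3)$. By (E1) and (E3), $z$ precedes every element mapped into $B(\varrho)$, with a clock difference at most $\ell$. If $100\sigma<\varrho$, all these elements therefore lie in $U_y$.

Fix affinely independent points $a_0,\dots,a_n\in B(1)$ that are pairwise timelike related and lie in the timelike past of the origin. Choose $p_i\in U_x$ with $\varphi_x(p_i)=\varrho a_i+O(\ell^3)$. If $\sigma/\ell$ is small enough, any two of $p_0,\dots,p_n,p$, taken in the right order, have a difference $w_x$ under $\varphi_x$ with $\tau_0(w_x)\ge c\ell$. Their difference $w_y$ under $\varphi_y$ has $|w_y|\le2K\ell$. By (E1) for $x$ and for $y$, it is also uniformly timelike, and
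\[
\eta(w_y,w_y)=\eta(w_x,w_x)+O(\ell^4).
\]
Let $L_0$ be the linear map sending $\varphi_x(p_i)-\varphi_x(p_0)$ to $\varphi_y(p_i)-\varphi_y(p_0)$ for each $i$. It is bounded, and by polarisation $S:=\eta^{-1}L_0^{\mathsf T}\eta L_0=\mathrm{Id}+O(\ell^2)$. So $L:=L_0S^{-1/2}$ is a bounded Lorentz transformation. By polarisation again, the vectors $\varphi_y(p)-\varphi_y(p_0)$ and $L(\varphi_x(p)-\varphi_x(p_0))$ have the same inner products, up to $O(\ell^4)$, with the basis $L(\varphi_x(p_i)-\varphi_x(p_0))$. They therefore agree up to $O(\ell^3)$. This defines $A_{yx}$.

By (E3), the quadratic polynomial $P_y\circ A_{yx}-P_x$ is $O(\ell^3)$ on an $O(\ell^3)$-dense subset of $B(100\sigma)$. The bounds on its derivatives follow. In particular $b_yL^*\dd w^0=b_x\dd w^0+O(\ell)$. Taking Minkowski norms gives $b_y=b_x+O(\ell)$, so $L$ is a boost of size $O(\ell)$ composed with an orthogonal map fixing $e$.
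\end{proof}

\subsection{Gluing the neighbourhoods}

\begin{proposition}\label{prop:glue}
There are a smooth $C$-bounded slab $(M,g,\T)$ over $[t_0+\ell,t_1-\ell]$ with $b\le K+O(\ell)$, contained in an open manifold $\tilde M$, a map $\iota:\cC^\circ\to\tilde M$, and finitely many charts $y_i:M_i\to B(2\sigma)$ of $\tilde M$, with the following properties.
\begin{enumerate}[label=\normalfont(A\arabic*)]
\item The charts have bounded overlap, and the sets $y_i^{-1}B(1.1\sigma)$ cover $M$. In each chart, $g=\eta+O(\ell^2)$ and $\dd\T=b_i\,\dd y^0+O(\ell)$, with $c\le b_i\le C$.
\item We have $\T\circ\iota=t+O(\ell^3)$, the image of $\iota$ is $O(\ell^3)$-dense in $M$, and \emph{(E1)} holds, with $C$ in place of $K$, for $y_i\circ\iota$ on $\iota^{-1}(M_i)$.
\item If $p\le q$ and $t(q)-t(p)\le c\ell$, then $d(\iota p,\iota q)\le C(t(q)-t(p))+C\ell^3$.
\item If $0\le\zeta\le1$ is $O(1/\ell)$-Lipschitz and supported in $y_i^{-1}B(1.5\sigma)\subset M$, then $N^{-1}\sum_p\zeta(\iota p)=\int\zeta\,\dd\vol_g+O(\ell^{n+2})$.
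\end{enumerate}
\end{proposition}

\begin{proof}
In Steps 1 and 2 we divide all coordinates by $\sigma$, so the errors in Proposition~\ref{prop:overlap} become $O(\ell^2)$. Estimates for functions include any fixed number of derivatives. Put $\Delta(x,y):=|\varphi_x(y)|$ if $y\in U_x$, and $\Delta(x,y):=\infty$ otherwise. By Proposition~\ref{prop:overlap}, at distances below $90$ the function $\Delta$ is symmetric and satisfies the triangle inequality, up to $O(\ell)$.

\smallskip\noindent\emph{Step 1: the charts as submanifolds of one Euclidean space.}
Choose a maximal set $I\subset\cC^\circ$ with $\Delta(i,j)\ge\frac12$ for all distinct $i,j\in I$. Every $x\in\cC^\circ$ has $\Delta(i,x)\le1$ for some $i\in I$. Call $j\in I$ a \emph{neighbour} of $i$ if $\Delta(i,j)\le30$. The images under $\varphi_i$ of the neighbours of $i$ are $\frac13$-separated, so their number is bounded. We take $A_{ii}=\mathrm{Id}$.

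Let $H:=(\R\times\R^n)^I$, and write the $j$-th block of $z\in H$ as $(z_j',z_j)$. Fix a smooth cut-off $0\le\chi\le1$, equal to $1$ on $B(4)$ and supported in $B(5)$. Define $E_i:B(4)\to H$ by giving it the $j$-th block
\[
\big(\chi(A_{ji}w),\ \chi(A_{ji}w)A_{ji}w\big)
\]
if $j$ is a neighbour of $i$, and zero otherwise. Its $i$-th block is $(1,w)$. For a neighbour $j$ of $i$,
\begin{equation}\label{eq:cocycle}
E_j(A_{ji}w)=E_i(w)+O(\ell^2)\qquad\text{whenever } w,\,A_{ji}w\in B(4).
\end{equation}
Indeed, if the $k$-th block of either side is non-zero, then $k$ is within distance $20$ of both $i$ and $j$. In that case $A_{kj}A_{ji}=A_{ki}+O(\ell^2)$, because both maps send $\varphi_i(p)$ to $\varphi_k(p)+O(\ell^2)$ for an $O(\ell^2)$-dense set of points $\varphi_i(p)\in B(1)$.

\smallskip\noindent\emph{Step 2: the glued manifold.}
For a small constant $c_0\le\frac1{20}$, put $H_i:=\{v\in H:v_i=0\}$ and
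\[
\cT_i:=\{E_i(w)+v:\ w\in B(2),\ v\in H_i,\ |v|<c_0\},\qquad\cT:=\bigcup_i\cT_i .
\]
These sets are open, and $(w,v)$ are coordinates on $\cT_i$. Let $\tilde\omega_j\ge0$ be a fixed smooth function of the $j$-th block, equal to $1$ where $|z_j'-1|\le\frac1{20}$ and $|z_j|\le\frac52$, and supported where $|z_j'-1|<\frac1{10}$ and $|z_j|<3$. On $\cT_i$ we have $\tilde\omega_i=1$, so $\omega_j:=\tilde\omega_j/\sum_k\tilde\omega_k$ is a partition of unity on $\cT$. If $E_i(w)+v\in\cT_i$ lies in the support of $\omega_j$, then $j$ is a neighbour of $i$ and $|A_{ji}w|<3.6$. Hence $z_j=A_{ji}w+v_j$ there, and \eqref{eq:cocycle} applies.

Let $\Pi_j(w)$ be the orthogonal projection onto the image of $DE_j(w)$. On $\cT_i$, the symmetric operator $\sum_j\omega_j(z)\Pi_j(z_j)$ is within $O(\ell^2+|v|)$ of $\Pi_i(w)$. Let $\Pi(z)$ be its spectral projection for the eigenvalues below $\frac12$. Then $\Pi$ is smooth, and $\Pi=\mathrm{Id}-\Pi_i(w)+O(\ell^2+|v|)$. Define
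\[
G(z):=\sum_j\omega_j(z)\big(z-E_j(z_j)\big),\qquad\tilde M:=\{z\in\cT:\Pi(z)G(z)=0\}.
\]

Let $S_w$ be the projection of $H$ onto $H_i$ along the image of $DE_i(w)$. It is injective on the image of $\Pi$. So on $\cT_i$ the equation of $\tilde M$ is equivalent to $F(w,v):=S_w\Pi G=0$, where $F$ takes values in $H_i$. The derivatives of $F$ are bounded in operator norm independently of $|I|$, since only boundedly many $j$ contribute. By \eqref{eq:cocycle}, $F(w,0)=O(\ell^2)$. Also by \eqref{eq:cocycle}, each $DE_j(A_{ji}w)$ that occurs has its image within $O(\ell^2)$ of that of $DE_i(w)$, which $\Pi$ annihilates up to $O(\ell^2)$. Therefore
\[
\partial_vF(w,0)=S_w\Pi|_{H_i}+O(\ell^2)=\mathrm{Id}+O(\ell^2).
\]
If $c_0$ is small, then $v\mapsto v-F(w,v)$ is a contraction. Thus $M_i:=\tilde M\cap\cT_i$ is the graph of a smooth function $v=v^{(i)}(w)=O(\ell^2)$ over $B(2)$.

It follows that $\tilde M$ is an embedded $n$-manifold with charts $z_i:M_i\to B(2)$. On the part of $M_i$ in the support of $\omega_j$, which contains $M_i\cap M_j$, we have
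\begin{equation}\label{eq:transition}
z_j=A_{ji}z_i+O(\ell^2).
\end{equation}
Conversely, by \eqref{eq:cocycle}, a point of $M_i$ lies in $M_j$ as soon as $j$ is a neighbour of $i$ and $|A_{ji}z_i|<1.9$.

\smallskip\noindent\emph{Step 3: the metric and the embedding.}
We return to the original units and put $y_i:=\sigma z_i$. Define on $\tilde M$
\[
g:=\sum_j\omega_j\,\eta(\dd y_j,\dd y_j),\qquad\T:=\sum_j\omega_j\,P_j(y_j).
\]
By \eqref{eq:transition} and Proposition~\ref{prop:overlap}, in the chart $y_i$,
\[
|\partial^m(g-\eta)|\le C\ell^{2-m}\quad(m\le2),\qquad|\partial^m(\T-P_i)|\le C\ell^{3-m}\quad(m\le3).
\]
So $g$ and $h$ are bounded in $C^2$, and $\T$ is bounded in $C^3$. This gives the bounds in the definition of a $C$-bounded slab, and $b=b_i+O(\ell)$.

For $p\in\cC^\circ$, choose $i$ with $\Delta(i,p)\le1$, and set $\iota p:=y_i^{-1}(\varphi_i(p))$. By Proposition~\ref{prop:overlap} and \eqref{eq:transition}, if $\Delta(j,p)\le1.8$ or $\iota p\in M_j$, then
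\begin{equation}\label{eq:consistent}
p\in U_j,\qquad\iota p\in M_j,\qquad y_j(\iota p)=\varphi_j(p)+O(\ell^3).
\end{equation}

Let $M:=\T^{-1}[t_0+\ell,t_1-\ell]$, and let $z\in M\cap M_i$. Choose $p\in U_i$ with $\varphi_i(p)=y_i(z)+O(\ell^3)$. Then $p\in\cC^\circ$ by (E3). If $\Delta(j,p)\le1$, then $z\in y_j^{-1}B(1.1\sigma)$ and $d(z,\iota p)=O(\ell^3)$. Since $I$ is finite, $M$ is compact. It is non-empty, because (E2) and (E3) produce, from any element of $\cC^\circ$, elements whose clocks are $c\ell$ larger and $c\ell$ smaller. The flow of $Z$ then shows that $M$ is a slab over the whole interval.

We have proved (A1). Properties (A2) and (A3) follow from \eqref{eq:consistent}, (E1), (E3) and \eqref{eq:speed}. For (A4), partition the chart into cubes of side $\ell^3$. The function $\zeta$ changes by $O(\ell^2)$ over distances $O(\ell^3)$, and the volume density is $1+O(\ell^2)$. The formula then follows from (E2) and \eqref{eq:consistent}.
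\end{proof}

\subsection{Comparison of time separation and volume}

\begin{proposition}\label{prop:faithful}
If $M$ is a $C$-bounded slab, $\theta\le\ell^3$, and \emph{(E4)} and \emph{(A1)--(A4)} hold, then $\iota$ is $O(\ell)$-faithful on $[t_0+\sqrt\ell,t_1-\sqrt\ell]$.
\end{proposition}

\begin{proof}
Condition (F1) is part of (A2). For (F3), take a partition of unity $(\zeta_i)$ on $M$ made of functions as in (A4), with $\int\zeta_i\,\dd\vol_g\ge c\ell^n$ away from the ends of the slab. Set
\[
\psi_p:=\frac1N\sum_i\frac{\zeta_i(\iota p)}{\int\zeta_i\,\dd\vol_g}\,\zeta_i .
\]
Then (F3) follows from (A4).

For (F2), let $g^\pm:=g\mp\Lambda\ell^2\dd\T^2$. Given any constant $\Lambda'$, we can choose $\Lambda$ so large that, in each chart and for $|\vec v|\le2|v^0|$,
\begin{equation}\label{eq:cones}
-g^+(v,v)\ge(1+\Lambda'\ell^2)^2(v^0)^2-|\vec v|^2,\qquad
-g^-(v,v)\le(1-\Lambda'\ell^2)^2(v^0)^2-|\vec v|^2 .
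\end{equation}
Fix $s_*=c\ell$ so small that each of the steps of duration about $s_*$ below lies in a single chart $y$. This is possible by (A1) and (A3). We write $y(p)$ for $y(\iota p)$.

\smallskip\noindent\emph{Upper bound.}
Let $p\le q$ with $t(q)-t(p)>s_*$. On a geodesic from $p$ to $q$, let $x$ be the last element with $t(x)\le t(p)+s_*$, and let $x^+$ be the next one. Apply (E4) to $x\le x^+$ with $s=t(p)+s_*$. This gives $x'\le x$ and $z\in J(x',x^+)$. Since $z\le x^+$,
\[
\tau(p,q)=\tau(p,x)+\theta+\tau(x^+,q)\le\tau(p,x)+\theta+\tau(z,q).
\]
By (A3), $y(x')=y(x)+O(\ell^3)$. By (A2), the vector $y(z)-y(x)+C\ell^3e$ is therefore causal. With $w:=y(z)-y(p)$ we obtain
\[
\tau(p,x)+\theta\le\tau_0(w+C\ell^3e).
\]
Here $w^0\ge c\ell$, because $t(z)-t(p)=s_*+O(\ell^3)$. If $\Lambda'$ is large, \eqref{eq:cones} shows that the coordinate segment from $\iota p$ to $\iota z$ is $g^+$-causal, with $g^+$-length at least $\tau_0(w+C\ell^3e)$.

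Repeat this with $z$ in place of $p$, until an element $z\le q$ with $t(q)-t(z)\le s_*$ is reached. Then $\tau(z,q)$ and $d(\iota z,\iota q)$ are $O(\ell)$, and
\[
\tau(p,q)\le\tau_{g^+}(\iota p,\iota z)+C\ell .
\]
The upper bound follows from Lemma~\ref{lem:shift}, since a flow line of duration $s$ has length at least $cs$.

\smallskip\noindent\emph{Lower bound.}
Let $a=2\ell$, and suppose that $L:=\tau_g(\iota p,\Psi_{-a}\iota q)\ge0$. By Lemma~\ref{lem:shift}, there is a $g^-$-causal curve from $\iota p$ to $\iota q$ of length at least $L$ that ends with a flow line of duration at least $\ell$. Cut it into arcs of durations between $s_*/2$ and $s_*$. Choose elements $p=p_0,p_1,\dots,p_m=q$ whose images are within $O(\ell^3)$ of the cut points.

If the $k$-th arc has coordinate displacement $w$, then $w^0\ge c\ell$. By \eqref{eq:cones} and superadditivity, its $g^-$-length is at most $\tau_0(w-\Lambda'\ell^2w^0e)$. For large $\Lambda'$, this is at most $\tau(p_{k-1},p_k)$, by (A2). Summing over $k$ gives $L\le\tau(p,q)$.
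\end{proof}

Propositions~\ref{prop:glue} and~\ref{prop:faithful} combine to give the following theorem.

\begin{theorem}[Reconstruction]\label{thm:reconstruction}
Suppose that $\mathrm{EP}(K,\ell)$ holds on the non-empty set of elements with clock in $[t_0,t_1]$, where $t_1-t_0\ge\frac12$ and $\ell$ is small in terms of $n$ and $K$. Then $(\cC,t)$ has a map into a smooth compact $C$-bounded slab, with $b\le K+C\ell$, that is $C\ell$-faithful on $[t_0+\sqrt\ell,t_1-\sqrt\ell]$. The constant $C$ depends only on $n$ and $K$.
\end{theorem}

\section{Ollivier--Ricci curvature and the continuum limit}\label{sec:curvature}

\subsection{Linearisation of the Ollivier--Ricci curvature}

Write points of $\R^n$ as $y=(s,\xi)$, and let $D:=\{|s|+|\xi|\le1\}$. Let $k$ be a continuous field of symmetric bilinear forms. For $y_0=(s_0,\xi_0)$ and $\xi=\xi_0+\varrho\vartheta$, with $\varrho\ge0$ and $|\vartheta|=1$, put $\nu^\pm:=(\pm1,\vartheta)$ and
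\[
f^\pm_{y_0}(\xi):=\frac12\int_0^\varrho k_{y_0+\varsigma\nu^\pm}(\nu^\pm,\nu^\pm)\,\dd\varsigma .
\]
These functions will be the first-order displacements of the light cones of $y_0$. Define
\begin{align}
\cB(k)&:=\frac1{|D|}\Big(\frac12\int_Ds\,\mathrm{tr}_\eta k\,\dd y+\int_{|\xi|\le1}(1-|\xi|)\big(f^+_{-e}-f^-_e\big)\dd\xi\Big),\notag\\
4\cL(k)&:=\cB\big(k(\cdot+2e)\big)-\cB\big(k(\cdot-2e)\big)\label{eq:L}\\
&\qquad-\frac12\int_{-2}^2\Big(\fint_Dk_{00}(y+\varsigma e)\,\dd y-\frac{k_{00}((\varsigma-1)e)+k_{00}((\varsigma+1)e)}2\Big)\dd\varsigma .\notag
\end{align}
Thus $\cL$ is integration against a fixed finite tensor-valued measure supported in $B(4)$. We compute in Appendix~\ref{app} that, if the components of $k$ are homogeneous quadratic polynomials, then
\begin{equation}\label{eq:Lric}
\cL(k)=c_n\,\Ric_{\eta+k}(e,e)\big|_{y=0}.
\end{equation}

\begin{proposition}\label{prop:linear}
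For each $C_0$ there are $R$ and $a_0>0$ with the following property. Let $\iota$ be a $C_0\eps^5$-faithful map into a $C_0$-bounded slab, and let $\theta\le\eps^{15}$ and $r=\lceil2\eps/\theta\rceil$. Let $X:B(R)\to M$ be a time-oriented chart, with image in the region where the lower bound of \emph{(F3)} holds. Assume that $\eps^{-2}X^*h$ is within a factor $C_0$ of the Euclidean metric, and that
\[
\eps^{-2}X^*g=\eta+k,\qquad\|k\|_{C^1(B(R))}\le a,\qquad\eps^2\le a\le a_0 .
\]
Then there is a geodesic $\gamma=(x_0,\dots,x_{3r})$ whose ends have coordinates $-3e+O(a)$ and $3e+O(a)$. Every such geodesic satisfies
\[
\kappa_r(\gamma)=\cL(k)+O(a^{1+1/n}).
\]
\end{proposition}

\begin{proof}
We measure lengths in units of $\eps$, and denote an element and the coordinates of its image by the same letter. The errors in (F2) and (F3) are then $O(a^2)$, and $r\theta=2+O(a^2)$. A causal curve that starts in $X(B(6))$ and leaves the chart increases $\T$ by at least $c\eps(R-6)$. So, for large $R$, causal curves between points of $X(B(6))$ remain in the chart.

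\smallskip\noindent\emph{Step 1: a calibration.}
Let
\[
u(s,\xi):=s-\frac12\int_0^sk_{00}(\varsigma,\xi)\,\dd\varsigma .
\]
For a causal vector $v=(1,w)$ we have
\[
\dd u(v)=1-\tfrac12k_{00}+O(a|w|),\qquad-g(v,v)=1-|w|^2-k_{00}+O(a|w|).
\]
Hence $\sqrt{-g(v,v)}\le\dd u(v)-\frac14|w|^2+Ca^2$. If $|w|\le\frac34$, then also $\sqrt{-g(v,v)}\ge\dd u(v)-C|w|^2-Ca^2$. Integrate the first inequality along an arbitrary causal curve and the second along a segment, and use (F2). For elements $p=(s,\xi)$ and $q=(s',\xi')$ in $B(5)$ this gives
\begin{align}
\tau(p,q)&\le u(q)-u(p)-c|\xi'-\xi|^2+Ca^2,\label{eq:upper}\\
\tau(p,q)&\ge u(q)-u(p)-C|\xi'-\xi|^2-Ca^2,\label{eq:lower}
\end{align}
where \eqref{eq:lower} holds provided that $s'-s\ge1$ and $|\xi'-\xi|\le\frac23(s'-s)$.

\smallskip\noindent\emph{Step 2: the geodesic.}
Consider a geodesic from $x_0=-3e+O(a)$ to $x'=3e+O(a)$. Its elements satisfy $\tau(x_0,x_i)+\tau(x_i,x')=\tau(x_0,x')$. Apply \eqref{eq:upper} to the two summands and \eqref{eq:lower} to the sum. We find
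\begin{equation}\label{eq:chain}
|\xi(x_i)|=O(a),\qquad u(x_i)=u(x_0)+i\theta+O(a^2).
\end{equation}
By (F3) we can choose $x_0=-3e+O(a^2)$ and $x'=(3+C'a)e+O(a^2)$. If $C'$ is large, a geodesic between them has at least $3r$ links, by \eqref{eq:lower}. Its first $3r$ links form a geodesic as in the statement. For any such geodesic, \eqref{eq:chain} shows that $x_0,x_r,x_{2r},x_{3r}$ are within $O(a)$ of $-3e,-e,e,3e$.

\smallskip\noindent\emph{Step 3: light cones.}
We claim that, in $B(5)$, the boundary of the causal future or past of $y_0\in B(4)$ lies within $O(a^2)$ of the graph
\begin{equation}\label{eq:graph}
s=s_0\pm\big(|\xi-\xi_0|+f^\pm_{y_0}(\xi)\big).
\end{equation}
Note that $f^\pm_{y_0}(\xi)$ is $O(a)$, and $O(a)$-Lipschitz in $(y_0,\xi)$.

We treat the future. Put $F:=s-s_0-\varrho-f^+_{y_0}(\xi)$, and follow a causal curve from $y_0$ with velocity $v=(1,w)$. Almost everywhere on $\{\varrho=0\}$ we have $\dot F=1$. Elsewhere, let $\bar k$ be the value of $k(\nu^+,\nu^+)$ at $y_0+\varrho\nu^+$. This point is at distance $O(|F|+a)$ from the current one, so
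\[
1-|w|^2\ge k(v,v)=\bar k+O\big(a|w-\vartheta|+a|F|+a^2\big).
\]
Moreover $\dd f^+_{y_0}(w)=\frac12\bar k+O(a|w-\vartheta|)$. Therefore
\[
\dot F=\tfrac12|w-\vartheta|^2+\tfrac12(1-|w|^2)-\dd f^+_{y_0}(w)\ge-Ca|F|-Ca^2,
\]
and $F\ge-Ca^2$ by Gr\"onwall's inequality. On the null curve with $w$ parallel to a fixed $\vartheta$, we have $w-\vartheta=O(a)$, and the same computation gives $F=O(a^2)$. All points vertically above this curve are in the future of $y_0$. This proves the claim.

\smallskip\noindent\emph{Step 4: the means of $u$.}
Let $\mu$ be uniform on $J(x_0,x_r)$, and let $\tilde\mu$ be the normalisation of $\sum_{p\in J(x_0,x_r)}\psi_p\,\vol_g$. These measures can be coupled at distance $O(a^2)$. Let $D'$ be the region between the graphs \eqref{eq:graph} for the future of $x_0$ and the past of $x_r$. By (F2), (F3) and Step 3, the sum $\sum_{p\in J(x_0,x_r)}\psi_p$ is $1+O(a^2)$ inside $D'$ and zero outside, except within $O(a^2)$ of $\partial D'$, where it is bounded. So $\tilde\mu$ is within $O(a^2)$, in total variation, of the normalised $g$-volume on $D'$.

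Let $\bar s:=\frac12(s(x_0)+s(x_r))$. The flat diamond with tips $x_0$ and $x_r$ is centrally symmetric, so $s-\bar s$ has Lebesgue integral zero on it. Passing to the $g$-volume on $D'$ multiplies the density by $1+\frac12\mathrm{tr}_\eta k+O(a^2)$, raises the lower boundary by $f^+_{x_0}$, and lowers the upper boundary by $f^-_{x_r}$. On these two boundaries, $s-\bar s=\mp(1-|\xi|)+O(a)$. The $O(a)$-neighbourhood of the equator has volume $O(a^2)$. Moving the tips to $-3e$ and $-e$ changes the first-order terms by $O(a^2)$. Hence
\[
\int(s-\bar s)\,\dd\mu=\cB\big(k(\cdot-2e)\big)+O(a^2).
\]
The function $\bar u:=u-s$ is $O(a)$ in $C^1$, so
\[
\int u\,\dd\mu-\frac{u(x_0)+u(x_r)}2=\cB\big(k(\cdot-2e)\big)+\fint_{D-2e}\bar u\,\dd y-\frac{\bar u(-3e)+\bar u(-e)}2+O(a^2).
\]
The same formula, translated by $4e$, holds for the uniform measure $\mu'$ on $J(x_{2r},x_{3r})$. Subtracting, and using \eqref{eq:chain} and \eqref{eq:L}, we obtain
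\begin{equation}\label{eq:means}
\int u\,\dd\mu'-\int u\,\dd\mu=\tau(x_0,x_{2r})+4\cL(k)+O(a^2).
\end{equation}

\smallskip\noindent\emph{Step 5: the transport distance.}
By \eqref{eq:upper}, $\ell_1(\mu,\mu')$ is at most the left side of \eqref{eq:means} plus $Ca^2$. For the reverse bound, let $m$ be uniform on $\tilde D:=(1-Ca)D-2e$. By Step 4, $\tilde\mu=(1-\beta)m+\beta\nu$, where $\beta=O(a)$ and $\nu$ is a probability measure supported within $O(a)$ of $\tilde D$. Project $\nu$ onto $\tilde D$ and apply Lemma~\ref{lem:W2}. This gives $W_2^2(\mu,m)=O(a^{1+1/n})$. The same holds for $\mu'$ and the translate of $m$ by $4e$. Gluing the couplings, we obtain a coupling $\pi$ of $\mu$ and $\mu'$ with
\[
\int|\xi'-\xi|^2\,\dd\pi=O(a^{1+1/n}).
\]
All pairs in the two supports satisfy $s'-s\ge1$ and $|\xi'-\xi|\le(\frac12+O(a))(s'-s)$, so \eqref{eq:lower} applies to them. Thus
\[
\ell_1(\mu,\mu')=\tau(x_0,x_{2r})+4\cL(k)+O(a^{1+1/n}).
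\]
It remains to divide by $\tau(x_0,x_{2r})=4+O(a^2)$.
\end{proof}

\subsection{The continuum limit of solutions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:reconstruction}, applied to the bulk, gives $C$-bounded slabs $(M_j,g_j,\T_j)$ and maps that are $C\eps_j^5$-faithful on intervals containing $[2\sqrt{\eps_j},1-2\sqrt{\eps_j}]$.

\smallskip\noindent\emph{Step 1: the limit spacetime.}
The flow $\Psi$ distorts volume by a bounded factor. Together with (F3) and (S3), this shows that the level sets of $\T_j$ have volume between $c$ and $C$, and that
\begin{equation}\label{eq:mass}
\vol\big(\T_j^{-1}[s,1-s]\big)=1-O(s)+o(1)\qquad\text{for fixed } s>0 .
\end{equation}
By (F2), the images of comparable elements are joined by curves of bounded length. By (S3) and the density of the image, any two points of the middle level set are joined by a curve of bounded length in $\T_j^{-1}[\frac14,\frac34]$. In particular $M_j$ is connected.

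Fix $s<\frac14$. Choose a smooth function $f$ that equals $1$ on $[s,1-s]$, is positive exactly on $(s/2,1-s/2)$, and has only two zeros, both simple. The hypersurface
\[
\{(x,z)\in M_j\times\R:\ z^2=f(\T_j(x))\}
\]
is closed and connected, and contains an isometric copy of $(\T_j^{-1}[s,1-s],h_j)$. Its second fundamental form is bounded in terms of $s$, $n$ and $K$. So these hypersurfaces have bounded curvature and diameter, and volume bounded below, and Theorem~\ref{thm:CG} applies.

In the harmonic charts the Christoffel symbols of $h_j$ are bounded in $W^{1,p}$. By $C$-boundedness, $g_j$ is then bounded in $W^{2,p}$ and $\T_j$ in $W^{3,p}$, for every $p<\infty$. Along a subsequence they converge weakly in these spaces, and strongly in $C^1$ and $C^2$ respectively. We obtain a slab over $(s,1-s)$.

Take a diagonal subsequence as $s\to0$. By the Arzel\`a--Ascoli theorem, each limit embeds in the next by a map preserving $h$ and $\T$, and hence $g$. Their union is a connected slab $(M,g,\T)$ over $(0,1)$, and it has volume one by \eqref{eq:mass}. Compose the faithful maps with the diffeomorphisms of Theorem~\ref{thm:CG}, letting $s=s_j$ tend to zero slowly, and map the remaining elements arbitrarily. Lemma~\ref{lem:shift} transfers (F2) from $g_j$ to $g$, while (F3) and \eqref{eq:mass} give the convergence of the measures. So $\cC_j$ converges to $M$.

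The curvature tensor is affine in the second derivatives of the metric, with coefficients that converge uniformly. Hence $\Rm_{g_j}\rightharpoonup\Rm_g$, and $|\Rm_g|\le C$.

\smallskip\noindent\emph{Step 2: the field equation.}
Work in one of the harmonic charts, and write $\eps=\eps_j$. The metrics $g_j$ are bounded in $C^{1,\alpha}$ for $\alpha:=n/(n+1)$. Since $b\le K$, at any given point there is a non-empty open cone of future timelike vectors $V$ with $\dd\T(V)<2K\sqrt{-g(V,V)}$. Fix such a $V$, regard it as a constant vector field, and restrict to a small ball on which the inequality persists.

Apply the Gram--Schmidt process for $g_j(x)$ to a fixed basis starting with $V$. This gives an orthonormal frame $E=E_j(x)$, which converges in $C^1$. With $\Gamma$ the Christoffel symbols of $g_j$ at $x$, set
\[
X_{j,x}(y):=x+\eps Ey-\tfrac12\eps^2\Gamma(Ey,Ey),\qquad k_{j,x}:=\eps^{-2}X_{j,x}^*g_j-\eta .
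\]
The field $k_{j,x}$ and its first derivatives vanish at $y=0$. Hence $\|k_{j,x}\|_{C^1(B(R))}\le a:=C\eps^{1+\alpha}$, and
\[
a^{1+1/n}=O(\eps^{2+1/n}).
\]
The geodesic given by Proposition~\ref{prop:linear} is admissible for large $j$, by the choice of $V$. Thus (S2) implies
\begin{equation}\label{eq:unif}
\eps^{-2}\cL(k_{j,x})\longrightarrow-c_n\lambda\qquad\text{uniformly in } x .
\end{equation}

We now compute the weak limit of the left side as a function of $x$. Taylor's formula gives
\[
\eps^{-2}k_{j,x}(y)=E^{\mathsf T}\Big(\int_0^1(1-\varsigma)\,\partial^2g_j(x+\varsigma\eps Ey)(Ey,Ey)\,\dd\varsigma\Big)E+\mathcal Q+O(\eps^\alpha).
\]
Here $\mathcal Q$ is a universal polynomial in $g_j(x)$, $g_j(x)^{-1}$, $\partial g_j(x)$, $E$ and $y$, homogeneous of degree two in $y$. It converges uniformly. The maps $x\mapsto x+\varsigma\eps E_j(x)y$ tend to the identity in $C^1$, uniformly in $\varsigma$ and $y$. By a change of variables, $\partial^2g_j(x+\varsigma\eps E_j(x)y)$ is therefore bounded in $L^p_{\mathrm{loc}}(\dd x)$, uniformly in $\varsigma$ and $y$, and converges weakly to $\partial^2g(x)$.

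Integrating in $\varsigma$, and in $y$ against the measure that defines $\cL$, we conclude that
\[
\eps^{-2}\cL(k_{j,x})\rightharpoonup\cL(q_x).
\]
Here $\eta+q_x$ is the second-order Taylor polynomial obtained by transforming the $2$-jet $(g,\partial g,\partial^2g)(x)$ under the limiting quadratic change of coordinates. The Ricci tensor depends tensorially on the $2$-jet. So \eqref{eq:Lric} gives $\cL(q_x)=c_n\Ric_x(v,v)$, where $v=V/\sqrt{-g(V,V)}$.

Comparing with \eqref{eq:unif}, we find that $(\Ric-\lambda g)(V,V)=0$ almost everywhere near the given point. A symmetric bilinear form is determined by its values $(V,V)$ on finitely many suitably chosen vectors of an open cone. Hence $\Ric=\lambda g$ almost everywhere.
\end{proof}

\subsection{Sprinklings of smooth spacetimes}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Fix a small $\eps$, so that $\ell$ is fixed, and let $N\to\infty$. All statements below hold with probability tending to one. Until the last paragraph, constants depend only on the slab. We verify the equivalence principle at all sample points with clock in $[\eps,1-\eps]$.

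The sample is $c\ell^3$-dense for any fixed $c>0$. Causal curves have bounded $h$-speed with respect to $\T$. So $U_x$ lies within distance $C\ell$ of $x$, and it contains all sample points within distance $c\ell$ of $x$. Fix a finite deterministic $\ell^3$-net of $M$. At each of its points take normal coordinates, with $e$ normal to the level set of $\T$. Let $\varphi_x$ be these coordinates for a nearest net point, translated so that $\varphi_x(x)=0$. On a ball of radius $C\ell$ we have $g=\eta+O(\ell^2)$. Taylor's formula gives (E3), and the uniform law of large numbers for boxes gives (E2).

On the same ball, the cones of $g$ lie between those of the flat metrics
\[
\eta^\pm:=-(1\pm C\ell^2)^2\dd s^2+|\dd\xi|^2 .
\]
The sample can be coupled so as to lie between Poisson processes of coordinate densities $(1\pm C\ell^2)N$. Apply Theorem~\ref{thm:BB} to these processes and to the $\eta^\pm$-diamonds with tips on a grid of mesh $\ell^3$. There are finitely many such diamonds, and in each of them $\theta$ times the size of a longest chain is $1+O(\ell^2)$ times the proper height. Moving the tips by $O(\ell^3)$ encloses any $g$-diamond in an $\eta^+$-diamond of the grid. If $w-K_0\ell^3e$ is causal and $K_0$ is large, a $g$-diamond with displacement $w$ likewise contains an $\eta^-$-diamond of the grid, with tips moved by $O(\ell^3)$. This proves (E1).

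For (E4), let $y$ be the point at time $s$ on a causal curve from $x$ to $q$. Choose a sample point $z$ in the past of $y$, at distance $O(\ell^3)$ from it. By Lemma~\ref{lem:shift}, $\Psi_{-C\ell^3}x$ precedes $z$. Take for $x'$ a sample point just to the past of $\Psi_{-C\ell^3}x$.

Thus (S1) holds for all $K\ge K_0$. After enlarging $K_0$, so does (S3), by the law of large numbers and because the level sets are compact and connected. Normal coordinates at the points of a maximal $\sigma$-separated set, together with the inclusion map, satisfy (A1)--(A4). By Proposition~\ref{prop:faithful}, the inclusion is $O(\ell)$-faithful on $[2\eps,1-2\eps]$.

Finally, let $\gamma$ be admissible; constants may now depend on $K$. By (F2), its ends are joined by a timelike geodesic of $M$ of length $6\eps+O(\eps^5)$, with bounded unit tangent. Take normal coordinates at the midpoint, with $e=v$, and scale them by $\eps$. In these coordinates $k=\eps^2q+O(\eps^3)$ in $C^1$, where $q$ is the quadratic part of the metric. Proposition~\ref{prop:linear} with $a=C\eps^2$, and \eqref{eq:Lric}, give
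\[
\kappa_r(\gamma)=c_n\eps^2\Ric(v,v)+O(\eps^{2+2/n}).
\]
If $\Ric=\lambda g$, then $\Ric(v,v)=-\lambda$, and (S2) holds for small $\eps$.
\end{proof}

\appendix
\section{The linearised curvature on quadratic fields}\label{app}

We prove \eqref{eq:Lric}. Let the components of $k$ be homogeneous quadratic polynomials. With sums over spatial indices, put
\[
X:=\partial_0^2k_{00},\qquad Y:=\sum_i\partial_0^2k_{ii},\qquad V:=\sum_i\partial_i^2k_{00},\qquad W:=\sum_i\partial_0\partial_ik_{0i}.
\]
The first derivatives of $k$ vanish at the origin, so $\Ric_{\eta+k}(e,e)=W-\frac12Y-\frac12V$ there.

Let $A:=1/((n+1)(n+2))$. Integration in polar coordinates gives
\begin{gather*}
\fint_Ds^2=2A,\qquad\fint_D(\xi^1)^2=nA,\\
\frac1{|D|}\int_{|\xi|\le1}(1-|\xi|)|\xi|\,\dd\xi=\frac{(n-1)(n+2)}2A,\qquad
\frac1{|D|}\int_{|\xi|\le1}(1-|\xi|)|\xi|^2\,\dd\xi=\frac{n(n-1)}2A .
\end{gather*}
Since $k(\cdot+2e)-k(\cdot-2e)=4\partial_0k$, formula \eqref{eq:L} becomes
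\[
\cL(k)=\cB(\partial_0k)-\tfrac14\big((2A-1)X+nAV\big).
\]

For the linear field $\partial_0k$, the volume term of $\cB$ equals $A(Y-X)$. The mean of $\vartheta^i\vartheta^j$ over the unit sphere is $\delta^{ij}/(n-1)$, and odd moments vanish. Hence the mean of $f^+_{-e}-f^-_e$ over the sphere $|\xi|=\varrho$ is
\[
-\Big(\varrho-\frac{\varrho^2}2\Big)\Big(X+\frac Y{n-1}\Big)+\frac{\varrho^2}{n-1}\,W .
\]
Therefore
\[
\cB(\partial_0k)=A(Y-X)-\frac{(n+4)A}4\big((n-1)X+Y\big)+\frac{nA}2W .
\]
The total coefficient of $X$ in $\cL(k)$ is $-A-\frac14(n-1)(n+4)A+\frac14(1-2A)=0$. What remains is
\[
\cL(k)=\frac{nA}2\Big(W-\frac Y2-\frac V2\Big)=c_n\,\Ric_{\eta+k}(e,e),
\]
with the same constant as in the smooth expansion of \cite{BBR}. \qed

\end{document}
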